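\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}

\title[Scattering below the collision level]{The spatial $N$-centre problem: scattering below the collision level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boscaggin, Bottois and Dambrosio: the equation
$$
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},\qquad x\in\R^3\setminus\{c_1,\dots,c_N\},
$$
with $m_i>0$ and $\alpha\in[1,2)$, has at every positive energy a collision-free entire solution with any two prescribed asymptotic directions which are neither equal nor opposite. We find a min-max level of the Jacobi length lying strictly below the length of every collision path, so that no generalized solutions, Morse index estimates or blow-up arguments are needed. For $\alpha>1$ the proof also covers equal directions.
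\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec1}

This note concerns the generalized $N$-centre problem
\begin{equation}\label{main}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{i=1}^N\frac{m_i}{\alpha|x-c_i|^\alpha},\qquad x\in\R^3\setminus\Sigma,
\end{equation}
where $\Sigma=\{c_1,\dots,c_N\}$ consists of $N$ distinct points, $m_i>0$ and $\alpha\in[1,2)$. The value $\alpha=1$ gives Newtonian attraction. We fix $H>0$ and consider \emph{hyperbolic solutions} of energy $H$, that is, solutions with $\frac12|\dot x|^2-V(x)\equiv H$. The scattering problem asks which pairs of directions at infinity are joined by such a solution.

For Newtonian centres, scattering was studied by Klein and Knauf \cite{KK} in the plane, and by Knauf \cite{Kn} in space at large energies. A variational approach for one strong force singularity is due to Felmer and Tanaka \cite{FT}. Boscaggin, Dambrosio and Terracini \cite{BDT} treated \eqref{main} at zero energy. Building on that work, Boscaggin, Bottois and Dambrosio \cite{BBD} proved the theorem below for $N\geq2$ and $\xi^+\neq\pm\xi^-$. More recently, scattering orbits for related problems have been found by minimization, under planar topological constraints \cite{LY} or under symmetry assumptions \cite{CY}. Neither is available here.

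\begin{theorem}\label{thmain}
Let $N\geq1$, $H>0$ and $\xi^-,\xi^+\in\Sp^2$ with $\xi^+\neq-\xi^-$. If $\alpha=1$, assume also that $\xi^+\neq\xi^-$. Then \eqref{main} has a solution $x:\R\to\R^3\setminus\Sigma$ of energy $H$ such that $|x(t)|\to+\infty$ as $t\to\pm\infty$ and
$$
\lim_{t\to\pm\infty}\frac{x(t)}{|x(t)|}=\xi^\pm .
$$
\end{theorem}

Neither restriction on the directions can be dropped in general, as the hyperbolas of the Kepler problem show.

The main difficulty is to avoid collisions. In \cite{BBD}, and in \cite{BDT} on which it relies, a strong force term is added to $V$, a min-max solution of Morse index at most one is found, and the added term is sent to zero. Collisions of the resulting generalized solution are excluded by the blow-up and index analysis of Tanaka \cite{Ta93,Ta94}, combined with regularization when $\alpha=1$. They must be excluded a second time when the endpoints go to infinity.

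We replace all of this by one inequality. Near a centre, the Jacobi metric is close to a cone over a sphere of radius $1-\alpha/2\leq1/2$. On so narrow a cone, a \emph{shortest} collision path can be replaced by a whole circle of strictly shorter paths which together enclose the vertex. (For $\alpha=1$ this requires that the path does not bounce straight back.) The min-max level of this circle is thus below the length of every collision path, by an amount which does not depend on how far the endpoints are. The min-max argument then takes place in a compact region free of centres, where it is a textbook fact about geodesics. The same inequality gives the compactness needed to send the endpoints to infinity.

Several ingredients come from earlier work. The approximation by two-point problems, and the use of a lower bound on the level to prevent escape to infinity, follow \cite{FT,BDT,BBD}; see also \cite{LY}. Min-max classes defined by a degree around the singularity go back to Bahri and Rabinowitz \cite{BR}. Comparing a critical level with the least action of collision paths is a classical device for periodic problems \cite{DG,AC}. That minimizers avoid collisions is Marchal's principle \cite{Mar}, and its proof through the conical shape of the Jacobi metric can be found, for surfaces, in Bolotin and Kozlov \cite[Section 5]{BK}. Minimizing rays are obtained by Busemann's limit construction, used for hyperbolic motions in \cite{MV}. The regularized system in the Appendix is Sperling's \cite{Spe}, in the form used in \cite{BBD}. The point which we have not found elsewhere is the passage from a shortest collision path to a min-max class below the collision level (Lemmas \ref{lem_rays} and \ref{lem_loop}).

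\subsection{Plan of the paper}
The rest of this section contains two elementary lemmas, one near the centres and one near infinity. Section \ref{sec2} solves a two-point problem with a level estimate, and Section \ref{sec3} passes to the limit. The Appendix contains a uniqueness statement needed only for $\alpha=1$. Apart from basic facts on ordinary differential equations and on the topology of $\Sp^2$, we quote only the Maupertuis principle, the Hopf--Rinow theorem for length spaces, and the deformation lemma for geodesics.

\subsection{Notation}
We write $B_r(c)$ for the open Euclidean ball and set $k=1-\alpha/2\in(0,1/2]$. The Jacobi metric on $\R^3\setminus\Sigma$, and the length of a piecewise $\mathcal C^1$ path in $\R^3$, are
$$
g=2(V+H)\,|dx|^2,\qquad L(\gamma)=\int\sqrt{2(V(\gamma)+H)}\,|\dot\gamma|\,dt .
$$
By the Maupertuis principle, the nonconstant geodesics of $g$ are, up to reparametrization, the solutions of \eqref{main} of energy $H$. Along such a solution the element of length is $ds=|\dot x|^2dt\geq 2H\,dt$.

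Let $d(p,q)$ be the infimum of $L$ over the paths from $p$ to $q$, which may meet $\Sigma$. Since $\alpha<2$, testing with a straight segment gives the upper bound in
\begin{equation}\label{dist}
\sqrt{2H}\,|p-q|\leq d(p,q)\leq C\big(|p-q|+|p-q|^k\big).
\end{equation}
Hence $(\R^3,d)$ is a complete length space with the Euclidean topology. A \emph{minimizer} is a curve with $d(\gamma(s),\gamma(s'))=|s-s'|$ for all $s,s'$. In a complete, locally compact length space any two points are joined by a minimizer \cite[Theorem 2.5.23]{BBI}. Away from $\Sigma$, $d$ is locally the Riemannian distance of $g$, so there a minimizer is a unit speed geodesic. Finally, the \emph{collision level}
$$
\ell(p,q)=\min_{c\in\Sigma}\big(d(p,c)+d(c,q)\big)
$$
is a lower bound for the length of any path from $p$ to $q$ which meets $\Sigma$. It is $1$-Lipschitz in each variable with respect to $d$.

\subsection{The Jacobi metric near a centre}
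Fix a centre $c=c_i$, and put $\kappa=\sqrt{2m_i/\alpha}$ and $\rho(r)=\kappa r^k/k$. Then $\sqrt{2(V(x)+H)}\geq\kappa|x-c|^{-\alpha/2}$ everywhere, while for small $r$
$$
\sqrt{2(V(x)+H)}\leq(1+\ve(r))\,\kappa|x-c|^{-\alpha/2}\qquad\text{if }0<|x-c|\leq r,
$$
where $\ve(r)>0$ and $\ve(r)\to0$ as $r\to0$.

\begin{lemma}\label{lem_cone}
The following hold for all small $r>0$.
\begin{itemize}
\item[(i)] If $|y-c|=r$, then $d(c,y)\geq\rho(r)$.
\item[(ii)] Let $0<\lambda<\pi/k$ and let $\sigma:[-1,1]\to\Sp^2$ be piecewise smooth with $|\dot\sigma|\leq\lambda/2$. Then the path
\begin{equation}\label{chord}
\eta(t)=c+r\left(\frac{\cos(k\lambda/2)}{\cos(k\lambda t/2)}\right)^{1/k}\sigma(t),\qquad t\in[-1,1],
\end{equation}
joins $c+r\sigma(-1)$ to $c+r\sigma(1)$ in $\overline{B_r(c)}\setminus\Sigma$, and
$$
L(\eta)\leq2\rho(r)\,(1+\ve(r))\sin(k\lambda/2).
$$
\end{itemize}
\end{lemma}

\begin{proof}
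For a path $x=c+|x-c|\,\sigma$, set $\varrho=\rho(|x-c|)$. Then
\begin{equation}\label{cone}
\kappa^2|x-c|^{-\alpha}|\dot x|^2=\dot\varrho^2+k^2\varrho^2|\dot\sigma|^2 .
\end{equation}
In particular $L(x)\geq\int|\dot\varrho|$, which gives (i). For the path \eqref{chord}, put $\varphi=k\lambda t/2$. The right-hand side of \eqref{cone} is at most $\dot\varrho^2+\varrho^2\dot\varphi^2$, and $\varrho\cos\varphi=\rho(r)\cos(k\lambda/2)$. So $(\varrho,\varphi)$ are the plane polar coordinates of a point running along a chord which subtends the angle $k\lambda$ in a circle of radius $\rho(r)$. This chord has length $2\rho(r)\sin(k\lambda/2)$, and (ii) follows.
\end{proof}

\begin{corollary}\label{cor_min}
A minimizer does not meet $\Sigma$ at interior values of its parameter.
\end{corollary}

\begin{proof}
Otherwise, for small $r$, it would cross a sphere $\partial B_r(c)$ at points $p$ and $q$ before and after the collision, and $d(p,q)=d(p,c)+d(c,q)\geq2\rho(r)$. But (ii), with $\lambda=\pi$ and $\sigma$ a shortest spherical arc, gives $d(p,q)\leq2\rho(r)(1+\ve(r))\sin(\pi/4)$. This is a contradiction for small $r$.
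\end{proof}

\subsection{Hyperbolic solutions near infinity}
Let $m=\sum_i m_i$, and let $K$ be any number larger than $1$, $2\max_i|c_i|$ and $8m/H$. Then
\begin{equation}\label{far}
|\nabla V(x)|\leq\frac{8m}{|x|^2}\quad\text{and}\quad|x\cdot\nabla V(x)|\leq H\qquad\text{for }|x|\geq K .
\end{equation}
We call a solution of energy $H$ \emph{outgoing} if $|x(0)|\geq K$ and $x(0)\cdot\dot x(0)\geq0$.

\begin{lemma}\label{lem_out}
An outgoing solution $x$ is defined for all $t\geq0$, and there
\begin{equation}\label{out}
|x(t)|^2\geq|x(0)|^2+Ht^2,\qquad|\ddot x(t)|\leq\frac{8m}{|x(0)|^2+Ht^2}.
\end{equation}
The limit $\xi=\lim_{t\to+\infty}x(t)/|x(t)|$ exists. Moreover, let $x_n$ be outgoing solutions whose initial data converge to those of $x$, and let $t_n\geq0$ be such that $|x_n(t_n)|\to+\infty$. Then $x_n(t_n)/|x_n(t_n)|\to\xi$.
\end{lemma}

\begin{proof}
As long as $|x|\geq K$, \eqref{far} gives $\frac{d^2}{dt^2}\frac12|x|^2=|\dot x|^2+x\cdot\nabla V(x)\geq H$. So $|x|$ increases and the solution stays in $\{|x|\geq K\}$, where its speed is bounded. Global existence and \eqref{out} follow. Hence $\dot x(t)$ tends to a limit $v$, and $|v|=\sqrt{2H}\neq0$.

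Since the speeds are uniformly bounded, $t_n\to+\infty$. By continuous dependence, \eqref{out} and dominated convergence,
$$
\frac{x_n(t_n)}{t_n}=\frac{x_n(0)}{t_n}+\dot x_n(0)+\int_0^{t_n}\Big(1-\frac t{t_n}\Big)\ddot x_n(t)\,dt\;\longrightarrow\;\dot x(0)+\int_0^{+\infty}\ddot x(t)\,dt=v .
$$
Thus $x_n(t_n)/|x_n(t_n)|\to v/|v|$. Taking $x_n=x$ shows that $\xi$ exists and equals $v/|v|$.
\end{proof}

\section{A two-point problem below the collision level}\label{sec2}

From now on the hypotheses of Theorem \ref{thmain} are in force. Translations do not affect asymptotic directions, so we are free to choose the origin. The aim of this section is the following result.

\begin{theorem}\label{th_R}
Place the origin at a suitable centre. Then there is $\delta>0$ such that, for every large $R$, equation \eqref{main} has a solution $x_R:[0,T_R]\to\R^3\setminus\Sigma$ of energy $H$ whose endpoints $P_R^-=x_R(0)$ and $P_R^+=x_R(T_R)$ satisfy
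$$
|P_R^\pm|=R,\qquad\lim_{R\to+\infty}P_R^\pm/R=\xi^\pm,
$$
and whose length satisfies
\begin{equation}\label{level}
2\sqrt{2H}\,R\leq L(x_R)\leq\ell(P_R^-,P_R^+)-\delta .
\end{equation}
\end{theorem}

The first inequality in \eqref{level} will keep $x_R$ from drifting to infinity. The second will keep it away from the centres and bound the time it spends among them.

\subsection{A shortest collision path}

\begin{lemma}\label{lem_rays}
There are a centre $c$ and two minimizers $\gamma^\pm:[0,+\infty)\to\R^3$ with $\gamma^\pm(0)=c$ and $\gamma^\pm(s)\notin\Sigma$ for $s>0$, such that $\gamma^\pm(s)/|\gamma^\pm(s)|\to\xi^\pm$ as $s\to+\infty$ and
\begin{equation}\label{calib}
\ell\big(\gamma^-(s^-),\gamma^+(s^+)\big)=s^-+s^+\qquad\text{for all }s^-,s^+\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Along a sequence of integers $n\to+\infty$, the minimum defining $\ell(n\xi^-,n\xi^+)$ is attained at the same centre $c$. Let $\gamma_n^\pm:[0,S_n^\pm]\to\R^3$ be minimizers from $c$ to $n\xi^\pm$. By \eqref{dist} and Ascoli's theorem, a subsequence converges locally uniformly to minimizers $\gamma^\pm:[0,+\infty)\to\R^3$. By Corollary \ref{cor_min}, these avoid $\Sigma$ for $s>0$. The Lipschitz property of $\ell$ gives
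$$
S_n^-+S_n^+=\ell(n\xi^-,n\xi^+)\leq\ell\big(\gamma_n^-(s^-),\gamma_n^+(s^+)\big)+(S_n^--s^-)+(S_n^+-s^+).
$$
Cancelling $S_n^-+S_n^+$ and letting $n\to+\infty$, we get ``$\geq$'' in \eqref{calib}. The opposite inequality holds because $\gamma^\pm(0)=c$.

Let $s_n$ be the last parameter with $|\gamma_n^+(s_n)|=K$. The numbers $s_n=d(c,\gamma_n^+(s_n))$ are bounded. For $s\geq s_n$, the curve $\gamma_n^+$ follows an outgoing solution $x_n$ from $x_n(0)=\gamma_n^+(s_n)$ to $n\xi^+$. Along a subsequence, $s_n\to s_*$ and the initial data of $x_n$ converge to those of an outgoing solution $x$. By continuous dependence, $\gamma^+$ follows $x$ for $s\geq s_*$. By Lemma \ref{lem_out}, its asymptotic direction is $\xi^+$. The same argument applies to $\gamma^-$.
\end{proof}

We now move the origin to this centre $c$, and choose $K$ again accordingly.

\subsection{A circle of shorter paths}

A \emph{loop of paths} from $p$ to $q$ in a manifold $M$ is a continuous map $h:\Sp^1\times[-1,1]\to M$ such that each $h(\omega,\cdot)$ is a piecewise smooth path from $p$ to $q$. When $M=\R^3\setminus\Sigma$, collapsing each boundary circle of the cylinder to a point turns $h$ into a map $\Sp^2\to\R^3\setminus\{0\}$. We say that $h$ \emph{surrounds the origin} if this map is not null-homotopic. This property is preserved by homotopies with fixed endpoints. It is also preserved by attaching a fixed path in $\R^3\setminus\Sigma$ at either end, since the attached path can be shrunk back.

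The next lemma is the heart of the proof.

\begin{lemma}\label{lem_loop}
There are $s^-,s^+,\delta>0$ and a loop of paths from $\gamma^-(s^-)$ to $\gamma^+(s^+)$ in $\R^3\setminus\Sigma$ which surrounds the origin, and whose paths all have length at most $s^-+s^+-\delta$.
\end{lemma}

\begin{proof}
For small $r>0$, let $s^\pm$ be the first parameter with $|\gamma^\pm(s^\pm)|=r$. Let $\theta=\theta(r)\in[0,\pi]$ be the angle between the unit vectors $e^\pm=\gamma^\pm(s^\pm)/r$. Lemma \ref{lem_cone}(i) gives $s^-+s^+\geq2\rho(r)$. So it is enough to find a loop surrounding the origin whose lengths have supremum less than $2\rho(r)$.

We first fix $r$ so small that
\begin{equation}\label{gain}
(1+\ve(r))\sin\big(k(\pi-\theta/2)\big)<1 .
\end{equation}
If $\alpha>1$, this is possible because $k<1/2$, so that the sine is at most $\sin(k\pi)<1$. If $\alpha=1$, then $\gamma^+\neq\gamma^-$ because $\xi^+\neq\xi^-$. By Proposition \ref{prop_app} in the Appendix, $\gamma^+$ and $\gamma^-$ leave the origin in different directions. Hence $\theta(r)\to\theta_0>0$ as $r\to0$, and the left-hand side of \eqref{gain} tends to $\cos(\theta_0/4)<1$.

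Suppose that $\theta>0$, and identify $\Sp^1$ with the great circle of points of $\Sp^2$ equidistant from $e^-$ and $e^+$. Each $\omega$ on this circle is at spherical distance at most $\pi-\theta/2<\pi$ from $e^\pm$. Let $\sigma_\omega$ run at constant speed along the shortest arc from $e^-$ to $\omega$ for $t\in[-1,0]$, and along the shortest arc from $\omega$ to $e^+$ for $t\in[0,1]$. As $\omega$ varies, the first arcs sweep once the hemisphere containing $e^-$, and the second arcs sweep once the other hemisphere. Thus $(\omega,t)\mapsto\sigma_\omega(t)$ induces a homeomorphism of $\Sp^2$.

Now apply Lemma \ref{lem_cone}(ii) to each $\sigma_\omega$, with $\lambda=2\pi-\theta<\pi/k$. The resulting paths $\eta_\omega$ form a loop from $re^-$ to $re^+$. It surrounds the origin, because $\eta_\omega/|\eta_\omega|=\sigma_\omega$. By \eqref{gain},
$$
\sup_\omega L(\eta_\omega)\leq2\rho(r)(1+\ve(r))\sin\big(k(\pi-\theta/2)\big)<2\rho(r).
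$$

If $\theta=0$, then \eqref{gain} forces $\alpha>1$. In this case we carry out the construction with $e^+$ replaced by a nearby unit vector $\tilde e\neq e^-$, and attach a short arc from $r\tilde e$ to $re^+$. The strict inequality persists if $\tilde e$ is close enough to $e^+$.
\end{proof}

\subsection{The min-max argument}

We use the classical deformation lemma for geodesics in the following form.

\begin{proposition}\label{prop_def}
Let $M$ be a complete Riemannian manifold, $p,q\in M$ and $0<a\leq b$. Assume that no geodesic from $p$ to $q$ has length in $[a,b]$. Then any loop of paths from $p$ to $q$ of lengths at most $b$ is homotopic, with fixed endpoints, to a loop of paths of lengths less than $a$.
\end{proposition}

Indeed, by uniform continuity we may replace the paths by geodesic polygons without increasing their lengths. Parametrized on $[0,1]$ with constant speed, these satisfy $E:=\int_0^1\|\dot\gamma\|^2dt\leq b^2$. By \cite[Theorem 16.2]{Mil}, the set $\{E\leq b^2\}$ deformation retracts onto a compact sublevel set of $E$ in a finite-dimensional manifold of broken geodesics. On that manifold $E$ is smooth, and its critical points are geodesics from $p$ to $q$. None of them has $E\in[a^2,b^2]$, so the flow of $-\nabla E$ carries the loop into $\{E<a^2\}$, where lengths are less than $a$.

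\begin{proof}[Proof of Theorem \ref{th_R}]
Let $s^\pm$ and $\delta$ be given by Lemma \ref{lem_loop}. For large $R$, choose $S^\pm>s^\pm$ such that $P^\pm=P^\pm_R:=\gamma^\pm(S^\pm)$ has norm $R$. By Lemma \ref{lem_rays}, $P_R^\pm/R\to\xi^\pm$. In particular $Q:=P^-+P^+\neq0$ for large $R$. Set
$$
a=2\sqrt{2H}\,R,\qquad b=\ell(P^-,P^+)-\delta=S^-+S^+-\delta,
$$
where we used \eqref{calib}. Attaching the arcs $\gamma^\pm([s^\pm,S^\pm])$ to the loop of Lemma \ref{lem_loop}, we obtain a loop $h$ of paths from $P^-$ to $P^+$ which surrounds the origin and has all lengths at most $b$.

On the other hand, \emph{every loop of paths from $P^-$ to $P^+$ which surrounds the origin contains a path of length at least $a$.} To see this, note that the complement of the half-line $\{-\tau Q:\tau\geq0\}$ is a star-shaped subset of $\R^3\setminus\{0\}$. So some path of the loop contains a point $y$ of this half-line. Its Euclidean length is at least
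$$
|P^--y|+|P^+-y|\geq\frac{(P^--y)\cdot P^-+(P^+-y)\cdot P^+}{R}=2R-\frac{y\cdot Q}{R}\geq2R,
$$
and so its Jacobi length is at least $a$. In particular $a\leq b$.

Since $b<\ell(P^-,P^+)$, the compact set
$$
Z=\{y\in\R^3:\ d(P^-,y)+d(y,P^+)\leq b\}
$$
contains no centre. Choose a smooth function $\chi\geq1$ on $\R^3\setminus\Sigma$, equal to $1$ near $Z$ and to $|x-c_i|^{-2}$ near each $c_i$. The metric $\chi g\geq2H\chi|dx|^2$ is complete on $\R^3\setminus\Sigma$. A path from $P^-$ to $P^+$ whose length is at most $b$ for either $g$ or $\chi g$ lies in $Z$, and so has the same length for both.

If no geodesic of $\chi g$ from $P^-$ to $P^+$ had length in $[a,b]$, Proposition \ref{prop_def} would deform $h$ into a loop surrounding the origin with all lengths less than $a$. We have just seen that this is impossible. So such a geodesic exists. It lies in $Z$, hence it is a geodesic of $g$, and in the time parametrization it is the required solution $x_R$.
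\end{proof}

\section{Entire solutions}\label{sec3}

We now deduce Theorem \ref{thmain} from the estimate \eqref{level}.

\subsection{No escape to infinity}

\begin{lemma}\label{lem_min}
We have $\limsup_{R\to+\infty}\min_t|x_R(t)|<+\infty$.
\end{lemma}

\begin{proof}
Suppose that $r_R:=\min_t|x_R(t)|=|x_R(\tau_R)|\to+\infty$ along a sequence. Each of the two arcs $t\mapsto x_R(\tau_R\pm t)$, $t\geq0$, is outgoing unless it reduces to a point. So \eqref{out} gives
$$
\int_0^{T_R}|\ddot x_R|\,dt\leq2\int_0^{+\infty}\frac{8m}{r_R^2+Ht^2}\,dt\longrightarrow0 .
$$
Hence $\dot x_R(t)=\dot x_R(\tau_R)+o(1)$ uniformly on $[0,T_R]$, and $|\dot x_R(\tau_R)|\to\sqrt{2H}$. Therefore
$$
|P_R^+-P_R^-|=\big(\sqrt{2H}+o(1)\big)T_R,\qquad L(x_R)=\int_0^{T_R}|\dot x_R|^2\,dt=\big(2H+o(1)\big)T_R .
$$
It follows that $L(x_R)/R\to\sqrt{2H}\,|\xi^+-\xi^-|$. Since $\xi^+\neq-\xi^-$, this limit is less than $2\sqrt{2H}$, which contradicts \eqref{level}.
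\end{proof}

\subsection{Convergence}

Enlarge $K$ so that $\min_t|x_R(t)|<K<R$ for all large $R$. Let $t_R^-<t_R^+$ be the first and the last instant at which $|x_R|=K$, and put $y_R^\pm=x_R(t_R^\pm)$.

\smallbreak
\noindent\underline{Claim 1:} $d(x_R(t),c_i)\geq\delta/2$ for all $t\in[0,T_R]$ and all $i$.
\smallbreak
\noindent
By the triangle inequality,
$$
\ell(P_R^-,P_R^+)\leq d(P_R^-,c_i)+d(c_i,P_R^+)\leq L(x_R)+2d(x_R(t),c_i),
$$
and the claim follows from \eqref{level}.

\smallbreak
\noindent\underline{Claim 2:} $t_R^+-t_R^-$ is bounded.
\smallbreak
\noindent
Since the origin is a centre, \eqref{level} gives $L(x_R)\leq d(P_R^-,0)+d(0,P_R^+)$. Hence
\begin{align*}
2H(t_R^+-t_R^-)\leq L\big(x_R|_{[t_R^-,t_R^+]}\big)&\leq L(x_R)-d(P_R^-,y_R^-)-d(y_R^+,P_R^+)\\
&\leq d(y_R^-,0)+d(0,y_R^+)\leq2\max_{|y|=K}d(0,y).
\end{align*}

\smallbreak
\noindent\underline{Claim 3:} up to time shifts, a sequence of the $x_R$ converges to a solution as in Theorem \ref{thmain}.
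\smallbreak
\noindent
Shift time so that $t_R^-=0$. The solutions $t\mapsto x_R(-t)$ and $t\mapsto x_R(t_R^++t)$ are outgoing. By Lemma \ref{lem_out}, $x_R$ extends to all of $\R$, with $|x_R|\geq K$ outside $[0,t_R^+]$. By Claim 1 and \eqref{dist}, these entire solutions stay at a Euclidean distance from $\Sigma$ which is bounded below independently of $R$. So $\dot x_R$ and $\ddot x_R$ are uniformly bounded, while $|x_R(0)|=K$. By Ascoli's theorem and Claim 2, along a sequence $R\to+\infty$ we have $t_R^+\to t^+<+\infty$ and $x_R\to x$ in $\mathcal C^1_{\rm loc}(\R)$, where $x:\R\to\R^3\setminus\Sigma$ solves \eqref{main} with energy $H$.

The outgoing solutions $x_R(t_R^++\cdot)$ pass through $P_R^+$, and their initial data converge to those of $x(t^++\cdot)$. Lemma \ref{lem_out} then shows that $|x(t)|\to+\infty$ as $t\to+\infty$, and that
$$
\lim_{t\to+\infty}\frac{x(t)}{|x(t)|}=\lim_{R\to+\infty}\frac{P_R^+}{R}=\xi^+ .
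$$
The same argument applied to $t\mapsto x_R(-t)$ gives the direction $\xi^-$ as $t\to-\infty$. This proves Theorem \ref{thmain}. \qed

\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

In Lemma \ref{lem_loop} we used that an orbit ejected from a Newtonian centre is determined by its energy and its initial direction. This is classical (see \cite{Spe} and the Appendix of \cite{BBD}). We include the short proof.

\begin{proposition}\label{prop_app}
Let $\alpha=1$ and $0\in\Sigma$. Let $\gamma:(0,+\infty)\to\R^3\setminus\Sigma$ be a unit speed geodesic of $g$ with $\gamma(s)\to0$ as $s\to0^+$. Then the limit $e=\lim_{s\to0^+}\gamma(s)/|\gamma(s)|$ exists, and $\gamma$ is determined by $e$.
\end{proposition}

\begin{proof}
Write $V=\mu/|x|+U$, where $\mu>0$ and $U\geq0$ is smooth near the origin. Let $x(t)$ be the solution of energy $H$ corresponding to $\gamma$. Introduce the variable $\tau$ by
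$$
d\tau=\frac{dt}{|x|}=\frac{ds}{2|x|(V+H)}\leq\frac{ds}{2\mu}.
$$
By the last inequality, we may normalize it so that $\tau\to0^+$ as $s\to0^+$. Set
$$
v=|x|\,\dot x,\qquad w=(x\cdot\dot x)\,\dot x-\frac{\mu x}{|x|}.
$$
Using $\ddot x=-\mu x/|x|^3+\nabla U$ and $|\dot x|^2=2(H+U+\mu/|x|)$, we find
\begin{align*}
\dot w&=\big(|\dot x|^2+x\cdot\ddot x\big)\dot x+(x\cdot\dot x)\ddot x-\frac{\mu\dot x}{|x|}+\frac{\mu(x\cdot\dot x)x}{|x|^3}\\
&=(2H+2U+x\cdot\nabla U)\,\dot x+(x\cdot\dot x)\nabla U .
\end{align*}
With a prime denoting $d/d\tau$, the triple $(x,v,w)$ therefore solves
\begin{equation}\label{reg}
x'=v,\qquad v'=w+|x|^2\nabla U,\qquad w'=(2H+2U+x\cdot\nabla U)\,v+(x\cdot v)\nabla U,
\end{equation}
a system which is smooth at $x=0$. The energy relation becomes
\begin{equation}\label{regen}
|v|^2=2\mu|x|+2|x|^2(U+H).
\end{equation}
As $\tau\to0^+$ we have $x\to0$, hence $v\to0$. So $w'$ is bounded and $w$ has a limit $w_0$. Thus $(x,v,w)$ is the solution of \eqref{reg} with initial value $(0,0,w_0)$. Here $w_0\neq0$, since $(0,0,0)$ is an equilibrium. Then
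$$
v=w_0\tau+O(\tau^2),\qquad x=\tfrac12w_0\tau^2+O(\tau^3),
$$
so $e$ exists and equals $w_0/|w_0|$. Comparing the terms of order $\tau^2$ in \eqref{regen} gives $|w_0|=\mu$. The initial value is therefore $(0,0,\mu e)$. It determines $\gamma$ for small $s$, and hence, $\gamma$ being a geodesic, for all $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Ambrosetti and V. Coti Zelati, \emph{Periodic solutions of singular Lagrangian systems}, Birkh\"auser, Boston, 1993.

\bibitem{BR} A. Bahri and P. H. Rabinowitz, \emph{A minimax method for a class of Hamiltonian systems with singular potentials}, J. Funct. Anal. 82 (1989), 412--428.

\bibitem{BK} S. Bolotin and V. Kozlov, \emph{Topological approach to the generalized $n$-centre problem}, Russian Math. Surveys 72 (2017), 451--478; arXiv:1705.04671.

\bibitem{BBD} A. Boscaggin, A. Bottois and W. Dambrosio, \emph{The spatial $N$-centre problem: scattering at positive energies}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1710.00522.

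\bibitem{BDT} A. Boscaggin, W. Dambrosio and S. Terracini, \emph{Scattering parabolic solutions for the spatial $N$-centre problem}, Arch. Ration. Mech. Anal. 223 (2017), 1269--1306.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., Providence, 2001.

\bibitem{CY} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849 (2026).

\bibitem{DG} M. Degiovanni and F. Giannoni, \emph{Dynamical systems with Newtonian type potentials}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 15 (1988), 467--494.

\bibitem{FT} P. Felmer and K. Tanaka, \emph{Hyperbolic-like solutions for singular Hamiltonian systems}, NoDEA Nonlinear Differential Equations Appl. 7 (2000), 43--65.

\bibitem{KK} M. Klein and A. Knauf, \emph{Classical planar scattering by Coulombic potentials}, Lecture Notes in Physics m13, Springer, Berlin, 1992.

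\bibitem{Kn} A. Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies}, J. Eur. Math. Soc. 4 (2002), 1--114.

\bibitem{LY} J. Lie and G. Yu, \emph{Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781 (2026).

\bibitem{MV} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. (2) 192 (2020), 499--550.

\bibitem{Mar} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.

\bibitem{Mil} J. Milnor, \emph{Morse theory}, Ann. of Math. Stud. 51, Princeton University Press, Princeton, 1963.

\bibitem{Spe} H. J. Sperling, \emph{The collision singularity in a perturbed two-body problem}, Celestial Mech. 1 (1969), 213--221.

\bibitem{Ta93} K. Tanaka, \emph{Non-collision solutions for a second order singular Hamiltonian system with weak force}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 215--238.

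\bibitem{Ta94} K. Tanaka, \emph{A note on generalized solutions of singular Hamiltonian systems}, Proc. Amer. Math. Soc. 122 (1994), 275--284.

\end{thebibliography}

\end{document}
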